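# Dispersion of Deterministic Codes for the Constrained Arbitrarily Varying Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider deterministic codes for the finite arbitrarily varying channel with input and state constraints, in the regime where symmetrizability makes the capacity smaller than the random-code capacity. For strictly positive channels with a regular optimal input of full support, the dispersion is shown to be $(\sqrt V+\nu\sigma)^2$. Here $V$ and $\sigma^2$ are constant-composition variances of the information density and of a test against forged codewords, and $\nu$ is a Lagrange multiplier. If the optimal input leaves some letters unused, the backoff from capacity has order $n^{1/2}$, $n^{2/3}$ or $n^{3/4}$, and each case occurs. We also prove, for every finite channel, that the capacity is zero in the boundary case left open by Csiszár and Narayan in 1988.

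## I. Introduction

For a discrete memoryless channel of capacity $C$, the largest code of length $n$ and error probability $\epsilon$ has log-size $nC-\sqrt{nV}\,\mathsf Q^{-1}(\epsilon)+o(\sqrt n)$, where $\mathsf Q$ is the Gaussian tail function [1]. For a general model with largest code size $M^*(n,\epsilon)$, the *backoff* and the *dispersion* [2] are
$$\Delta(n,\epsilon)=nC-\log M^*(n,\epsilon),\qquad \lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{\Delta(n,\epsilon)^2}{2n\log(1/\epsilon)}.\tag{1}$$

We study these quantities for the arbitrarily varying channel (AVC) [3], whose state sequence is chosen by a jammer. Our starting point is the analysis of the multiple-access channel by Scarlett, Martinez and Guillén i Fàbregas [4]. They showed that fixing the compositions of two independent inputs removes the separate contribution of each input to the variance. They also shifted the input distribution by $O(n^{-1/2})$ to trade one constraint against another. We apply both ideas with the jammer as the second user.

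### A. Notation

We write $P\cdot f=\sum_xP(x)f(x)$, and use $\|\cdot\|$ for the $\ell_1$ norm and $\hat I$ for empirical mutual information. Logarithms are natural. The positive constants $K,c$ may change from line to line, but do not depend on $n$, $\epsilon$ or the code. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$.

For independent $A,B$ and a function $f(A,B,Y)$, the *interaction variance* is
$$\mathcal V(f;A,B)=\mathrm{Var}[f]-\mathrm{Var}\big[\mathbb E[f|A]\big]-\mathrm{Var}\big[\mathbb E[f|B]\big]=\min_{a,b}\mathbb E\big[(f-a(A)-b(B))^2\big].\tag{2}$$
This is the scalar form of the dispersion matrix of [4].

### B. System Setup and Definitions

The channel is $W(y|x,s)$, on finite alphabets $\mathcal X,\mathcal S,\mathcal Y$. The costs $g(x)$ and $\ell(s)$ have minimum zero, and the budgets $\Gamma,\Lambda$ are positive. Set
$$\mathcal P=\{P:P\cdot g\le\Gamma\},\qquad\mathcal Q=\{Q:Q\cdot\ell\le\Lambda\}.$$
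A code consists of a decoder and codewords $\boldsymbol x(1),\dots,\boldsymbol x(M)$, whose types $P_m$ lie in $\mathcal P$. A state sequence is *admissible* if its type lies in $\mathcal Q$. The error probability $p_e$ is averaged over messages and then maximized over admissible state sequences. There is no shared randomness.

Let $W_Q(y|x)=\sum_sQ(s)W(y|x,s)$, and let $I(P,Q)$ be the mutual information of $W_Q$ with input $P$. For a channel $U$ from $\mathcal X$ to $\mathcal S$, define
$$J_U(y|x,x')=\sum_sU(s|x')W(y|x,s),\qquad c_U(x)=\sum_sU(s|x)\ell(s).$$
We call $U$ a *symmetrizer* if, for all $x,x'$,
$$J_U(\cdot|x,x')=J_U(\cdot|x',x).\tag{3}$$
Let $\Lambda_0(P)$ be the minimum of $P\cdot c_U$ over symmetrizers, and let $\Lambda^*=\max_{P\in\mathcal P}\Lambda_0(P)$.

Csiszár and Narayan [5] proved that $C=0$ if $\Lambda^*<\Lambda$, and that
$$C=\max_{P\in\mathcal P:\ \Lambda_0(P)\ge\Lambda}\ \min_{Q\in\mathcal Q}I(P,Q)>0\qquad\text{if }\Lambda^*>\Lambda.\tag{4}$$
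Dropping the constraint on $\Lambda_0$ gives the random-code capacity $C_r$ [6].

### C. Previous Work

The closest results are those of Kosut and Kliewer [7], [8]. They obtained second-order bounds for the AVC in terms of the interaction variance of the information density. For deterministic codes these bounds are tight for many channels, but not when $C<C_r$ [8].

In that regime the optimal input satisfies $\Lambda_0(P)=\Lambda$. The decoder of [5] relies on a fixed positive margin $\Lambda_0(P)-\Lambda$, so the question is how quickly this margin can vanish.

The case $\Lambda^*=\Lambda$ was left unsolved in [5], where the capacity was conjectured to be zero. It is also recorded as open in [9], and we know of no later resolution.

Besides [4], we use several existing ideas:

- forging a codeword as an attack [3], [10];
- list decoding followed by pairwise tests, and derandomization by martingale concentration [5], [8];
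- the constant-composition jammer [7], [8];
- the output statistics of good codes [11].

Composition shifts of order $n^{-1/2}$ also appear in the dispersion of compound channels [12].

### D. Contributions

Theorem 1 gives the dispersion when $C<C_r$, under conditions that cover every strictly positive binary-input channel in this regime. Theorem 2 gives the order of the backoff when some input letters are unused, and shows that the dispersion can be infinite. Theorem 3 proves the conjecture of [5].

## II. Main Results

### A. Further Definitions

Except in Theorem 3, we assume
$$W(y|x,s)>0\ \text{ for all }x,s,y,\qquad\Lambda^*>\Lambda,\qquad C<C_r.\tag{5}$$
Fix a maximizer $P^*$ in (4), with support $\mathcal X^*$. By concavity, $C<C_r$ forces $\Lambda_0(P^*)=\Lambda$. Let $\mathcal Q^*$ be the set of minimizers of $I(P^*,\cdot)$ on $\mathcal Q$, and let $\mathcal U^*$ be the set of symmetrizers with $P^*\cdot c_U=\Lambda$.

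With $d_Q(x)=D(W_Q(\cdot|x)\|P^*W_Q)$, we have
$$I(P,Q)=P\cdot d_Q-D(PW_Q\|P^*W_Q).\tag{6}$$
A *Kuhn–Tucker triple* is an element $(Q,U,\nu)$ of $\mathcal Q^*\times\mathcal U^*\times[0,\infty)$ such that
$$P\cdot d_Q-C+\nu(P\cdot c_U-\Lambda)\le0\qquad\text{for all }P\in\mathcal P.\tag{7}$$
Since $\Lambda^*>\Lambda$ is Slater's condition for (4), these triples form a nonempty compact set. Each has $\nu>0$, since otherwise (6) and (7) would give $C_r\le C$.

We call $P^*$ *regular* if some triple satisfies both of the following:

- **(R1)** The rows $W_Q(\cdot|x)$, $x\in\mathcal X^*$, are linearly independent.
- **(R2)** For some $c_0>0$, the left side of (7) is at most $-c_0P(\mathcal X\setminus\mathcal X^*)$ on $\mathcal P$.

Condition (R2) is strict complementarity, and is automatic when $\mathcal X^*=\mathcal X$.

The first variance is $V(P,Q)=\mathcal V\big(\log\frac{W_Q(Y|X)}{PW_Q(Y)};X,S\big)$, computed under $P\times Q\times W$. We write $V_Q=V(P^*,Q)$. This is positive on $\mathcal Q^*$, because $W>0$ and $C>0$.

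For the second variance, suppose that $\mathcal X^*=\mathcal X$. For an antisymmetric function $\phi(x,x',y)=-\phi(x',x,y)$, let
$$F_\phi(x',s)=\sum_{x,y}P^*(x)W(y|x,s)\phi(x,x',y).$$
Let $\Phi^*$ be the set of such $\phi$ satisfying
$$\sum_{x'}P^*(x')\min_s\big[\ell(s)+F_\phi(x',s)\big]=\Lambda.$$
These are the optimal dual solutions of the linear program $\Lambda_0(P^*)$, so $\Phi^*\ne\emptyset$. For $U\in\mathcal U^*$, define
$$\sigma_U^2=\min_{\phi\in\Phi^*}\mathcal V\big(\phi;X,(X',S)\big),\qquad (X,X',S,Y)\sim P^*(x)P^*(x')U(s|x')W(y|x,s).\tag{8}$$

For general $\mathcal X^*$, let $j(x,x')=\mathbf 1\{x\notin\mathcal X^*\}+\mathbf 1\{x'\notin\mathcal X^*\}$. Let $\Lambda^{(k)}$ be the minimum of $P^*\cdot c_U$ over channels $U$ that satisfy (3) whenever $j(x,x')\le k$. Then $\Lambda^{(0)}\le\Lambda^{(1)}\le\Lambda^{(2)}=\Lambda$. The *order* of $P^*$ is the least $k$ with $\Lambda^{(k)}=\Lambda$.

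### B. Statement of Main Results

**Theorem 1.** *Assume (5), and let $P^*$ be regular with full support. Define*
$$\sqrt{\mathsf V}=\max_{(Q,U,\nu)}\big(\sqrt{V_Q}+\nu\sigma_U\big),$$
*where the maximum is over Kuhn–Tucker triples. Then*
$$\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{\Delta(n,\epsilon)}{\sqrt{2n\log(1/\epsilon)}}=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{\Delta(n,\epsilon)}{\sqrt{2n\log(1/\epsilon)}}=\sqrt{\mathsf V}.$$
*In particular, the dispersion equals $\mathsf V$.*

**Theorem 2.** *Assume (5), and let $P^*$ be regular of order $k\in\{0,1,2\}$. There are $a_1,a_2,\epsilon_0>0$ such that, for every $\epsilon\in(0,\epsilon_0)$ and all large $n$,*
$$a_1\le\frac{\Delta(n,\epsilon)}{n^{\frac{k+1}{k+2}}\,\big(\log\frac1\epsilon\big)^{\frac1{k+2}}}\le a_2 .$$

**Theorem 3.** *For every finite AVC with $\Lambda^*=\Lambda$, there is an $\epsilon_0>0$ such that $M^*(n,\epsilon_0)$ is bounded in $n$. Hence $C=0$.*

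The proofs are given in Sections IV and V. Some remarks follow.

1. The standard deviations add in Theorem 1 because the code must withstand two attacks. At error probability about $e^{-z^2/2}$, noise-like jamming costs $z\sqrt{nV_Q}$ nats. Forgery requires a margin $z\sigma_U/\sqrt n$ in $\Lambda_0$, and each unit of margin costs $n\nu$ nats.
2. Consequently, the variance $V_Q$ alone is not achievable in general when $C<C_r$.
3. If $|\mathcal X|=2$, then $C>0$ implies full support and regularity.
4. The upper bound in Theorem 2 does not use regularity. Thus $\Delta(n,\epsilon)\le O(n^{3/4})$ whenever (5) holds.
5. Theorem 3 and (4) together give the capacity for all positive $\Gamma,\Lambda$. It is positive if and only if $\Lambda^*>\Lambda$.

## III. Examples

### A. A Noisy Adder Channel

Let $\mathcal X=\mathcal S=\{0,1\}$, $g\equiv0$ and $\ell(s)=s$. The output equals $x+s$ with probability $1-2\alpha$, and each other value in $\{0,1,2\}$ with probability $\alpha\in(0,\frac13)$. Take $\frac12<\Lambda\le1-\alpha$.

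The only symmetrizer is $s=x'$, so $\Lambda_0(P)=P(1)$. By symmetry, the uniform distributions form a saddle point of $I$. Strict concavity then gives $P^*(1)=\Lambda$ and $C<C_r$.

By Lemma 3(ii) below, (8) reduces to a choice of $f(y)=\phi(1,0,y)$. Writing $\mathbb E_t$ for expectation given $x+s=t$, we minimize $2\Lambda(1-\Lambda)\mathbb E_1[f^2]$ subject to
$$\mathbb E_1f=0,\qquad\mathbb E_0f\le-\frac1{1-\Lambda},\qquad\mathbb E_2f\ge-\frac1\Lambda.$$
The minimizer under the first two constraints satisfies the third, since $\Lambda\le1-\alpha$. It gives
$$\sigma^2=\frac{2\Lambda\alpha(1-2\alpha)}{(1-\Lambda)(1-\alpha)(1-3\alpha)^2}>0 .$$

### B. Channels with Infinite Dispersion

Enlarge the alphabets to $\mathcal X=\{0,1,a,a'\}$ and $\mathcal S=\{0,1,\bar1,b,\bar b\}$. Each letter feeds one bit to the adder above. The letter $0$ feeds zero, the letters $1,\bar1$ feed one, and the others feed a fresh fair bit. The state $1$ costs one, and every other letter is free.

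The output also contains two signs, which are independent of each other and of the adder given $(x,s)$. The first has mean $\zeta>0$ if $(x,s)\in\{(1,\bar b),(a,\bar1)\}$. The second has mean $\zeta$ if $(x,s)=(a',\bar b)$. In all other cases the means are zero.

Equation (3) has the following consequences:

- The pair $(0,1)$ forces $U(\{1,\bar1\}|1)=1$.
- The pair $(1,a)$ forces $U(\bar1|1)=U(\bar b|a)$.
- The pair $(a,a')$ forces $U(\bar b|a)=0$.

The map $U:(0,1,a,a')\mapsto(0,1,b,b)$ is a symmetrizer, so again $\Lambda_0(P)=P(1)$.

Let $P^*=(1-\Lambda,\Lambda,0,0)$. The signs can only add information, so some minimizer $Q$ of $I(P^*,\cdot)$ is supported on $\{0,\bar1\}$. Against this $Q$, the uniform input on $\{0,1\}$ does strictly better than $P^*$. Hence $\nu=d_Q(0)-d_Q(1)>0$.

At $\zeta=0$, convexity bounds $d_Q(a)$ and $d_Q(a')$ by $\frac12(d_Q(0)+d_Q(1))$. Both are therefore less than $d_Q(0)$ for small $\zeta$. It follows that $P^*$ is optimal and regular, with triple $(Q,U,\nu)$, and that (5) holds.

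The map $(0,1,a,a')\mapsto(0,\bar1,\bar b,b)$ has zero cost and violates (3) only for the pair $(a,a')$. The order is thus two, and $\Delta=\Theta(n^{3/4})$. Deleting $a'$ and $\bar b$ gives order one, and $\Delta=\Theta(n^{2/3})$.

## IV. Proofs of Theorems 1 and 2

We use three lemmas. The first is the combinatorial central limit theorem [13] on which [4] is built. The version below follows from [14, Thm. 1.1].

**Lemma 1.** *Fix $\boldsymbol x$, let $\boldsymbol S$ be uniform on a type class, and let $\boldsymbol Y$ be the channel output. For $|f|\le K$, compute $\mathbb Ef$ and $\mathcal V=\mathcal V(f;X,S)$ under the product of the two types and $W$. Then $\sum_if(x_i,S_i,Y_i)$ has mean $n\mathbb Ef$ and variance $n\mathcal V+O(1)$. If $\mathcal V\ge c$, its standardized distribution function is uniformly within $O(n^{-1/2})$ of the standard normal one.*

The second is a tail bound with no polynomial factor in $n$. A multinomial analogue appears in [15].

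**Lemma 2.** *Let $\boldsymbol X$ be uniform on the type class of $P$, fix $(\boldsymbol x',\boldsymbol s)$, and let $\boldsymbol Y\sim W^n(\cdot|\boldsymbol X,\boldsymbol s)$. For each $\theta\in(0,1)$, the joint type $T$ of these four sequences satisfies*
$$\mathbb P[nD_P(T)\ge r]\le K_\theta e^{-\theta r},\qquad\text{where }D_P(T)=D(T\|P\times T_{X'S}\times W),$$
*uniformly in $n,P,\boldsymbol x',\boldsymbol s$ and $r$.*

**Lemma 3.** *Let $P^*$ have full support. In (ii) and (iii), $U\in\mathcal U^*$ and expectations are under the law in (8).*

*(i) The ratio $W_Q(y|x)/P^*W_Q(y)$ is the same for all $Q\in\mathcal Q^*$. On $\mathcal Q^*$, $d_Q$ is affine and $\sqrt{V_Q}$ is concave. On $\mathcal U^*$, $\sigma_U$ is concave and upper semicontinuous.*

*(ii) Some minimizer in (8) satisfies $\mathbb E[\phi|X,X']=0$ and $\ell(s)+F_\phi(x',s)\ge c_U(x')$ for all $x',s$.*

*(iii) There are functions $h(s|x')$ and $\xi(x,x',s,y)$ such that:*

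- *$U+th$ is a channel for small $t\ge0$, and $P^*\cdot c_h=-\sigma_U$;*
- *$\mathbb E[\xi|X,X']=\mathbb E[\xi|X',S]=0$ and $\mathbb E[\xi^2]\le1$;*
- *$\sum_s\big(h(s|x')+U(s|x')\xi(x,x',s,y)\big)W(y|x,s)$ is symmetric in $(x,x')$.*

Lemmas 2 and 3 are proved in the appendices.

We also need the following inequality. Suppose that $A,B$ are independent under $\mu$, that $T$ has the same $A$- and $B$-marginals as $\mu$, and that $f$ is bounded. Then
$$|\mathbb E_Tf-\mathbb E_\mu f|\le\sqrt{2D(T\|\mu)\,\mathcal V_\mu(f;A,B)}+KD(T\|\mu).\tag{9}$$
Indeed, subtracting $\mathbb E_\mu[f|A]+\mathbb E_\mu[f|B]$ from $f$ leaves the left side unchanged. Bernstein's moment generating function bound and the Donsker–Varadhan inequality then give (9).

For a distribution $T$ of $(X,X',Y)$, let $\Psi_P(T)$ be the minimum of $D_P$ over its extensions to $(X,X',S,Y)$ with $S$-marginal in $\mathcal Q$. Since $D_P$ is convex, so is $\Psi_P$. Let $E(P)$ be the minimum of $\Psi_P(T)$ over all $T$ that are symmetric in $(x,x')$ and have $X$-marginal $P$. Both direct parts follow from the next result.

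**Theorem 4.** *Fix $\theta\in(0,1)$ and $z>0$. Let $P_n\in\mathcal P$ be types with $P_n\to P^*$ and $nE(P_n)\ge z^2/2$. There are deterministic codes with*
$$\log M\ge\min_{Q\in\mathcal Q}\Big\{nI(P_n,Q)-z\sqrt{nV(P_n,Q)}\Big\}-O(\log n)\tag{10}$$
*and $p_e\le K_\theta'e^{-\theta z^2/2}+o(1)$, where $K'_\theta$ does not depend on $z$ or $(P_n)$.*

### A. The Direct Parts, Given Theorem 4

Choose $z$ so that $K'_\theta e^{-\theta z^2/2}=\epsilon/2$. Fix $P^\circ\in\mathcal P$ with full support and $\Lambda_0(P^\circ)>\Lambda$.

**1) Theorem 1.** Let $\delta$ belong to the cone generated by $\mathcal P-P^*$, and suppose that
$$b(\delta):=\max_{U\in\mathcal U^*}(\sigma_U-\delta\cdot c_U)<0.$$
Take types $P_n=P^*+z\delta/\sqrt n+O(1/n)$ in $\mathcal P$, rounding towards a letter of zero cost. We claim that $nE(P_n)\ge z^2/2$ for large $n$.

Suppose not, and let $T_n$ be minimizing extensions along a subsequence. We may assume that the conditional laws $U_n$ of $S$ given $X'$ converge to some $U$. Put $\mu_n=P_n\times(P_n\times U_n)\times W$. Since $\|T_n-\mu_n\|\to0$, the limit $U$ is a symmetrizer with $P^*\cdot c_U\le\Lambda$. Hence $U\in\mathcal U^*$.

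Take $\phi$ from Lemma 3(ii). Symmetry gives $\mathbb E_{T_n}\phi=0$, so (9) yields
$$\mathbb E_{\mu_n}\phi\le z\sigma_U/\sqrt n+o(n^{-1/2}).$$
On the other hand, $\mathbb E_{\mu_n}[\phi|X]\to0$. Replacing the law of $X$ by $P^*$ therefore changes $\mathbb E_{\mu_n}\phi$ by $o(n^{-1/2})$, and
$$\mathbb E_{\mu_n}\phi+o(n^{-1/2})=\mathbb E_{\mu_n}F_\phi(X',S)\ge P_n\cdot c_U-\Lambda=z\,\delta\cdot c_U/\sqrt n+O(1/n).$$
These two bounds contradict $b(\delta)<0$, which proves the claim.

By (6), $I(P_n,Q)=I(P^*,Q)+z\delta\cdot d_Q/\sqrt n+O(1/n)$ uniformly in $Q$. The minimizers in (10) approach $\mathcal Q^*$, so
$$\limsup_n\frac{\Delta(n,\epsilon)}{\sqrt n}\le zf(\delta),\qquad f(\delta):=\max_{Q\in\mathcal Q^*}\big(\sqrt{V_Q}-\delta\cdot d_Q\big).$$
A large multiple of $P^\circ-P^*$ has $b<0$. Lagrange duality, followed by Sion's minimax theorem and Lemma 3(i), gives
$$\inf_{b(\delta)<0}f(\delta)=\sup_{\nu\ge0}\ \max_{Q,U}\ \inf_\delta\Big[\sqrt{V_Q}+\nu\sigma_U-\delta\cdot(d_Q+\nu c_U)\Big].$$
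The inner infimum is $\sqrt{V_Q}+\nu\sigma_U$ if (7) holds, and $-\infty$ otherwise. The value is thus $\sqrt{\mathsf V}$. Let $\epsilon\to0$ and then $\theta\to1$.

**2) Theorem 2.** Take $\theta=\frac12$ and types $P_n=(1-\eta)P^*+\eta P^\circ+O(1/n)$, where $\eta=(Az^2/n)^{1/(k+2)}$ for a constant $A$. Let $T$ be an extension attaining $E=E(P_n)$, and let $U=T_{S|X'}$. Define
$$\alpha(x,x')=\|J_U(\cdot|x,x')-J_U(\cdot|x',x)\|.$$
The law $P_n(x)P_n(x')J_U(y|x,x')$ is within Hellinger distance $\sqrt E$ of a symmetric law. It is therefore within $2\sqrt E$ of its own transpose, and
$$\alpha(x,x')\le4\sqrt{\frac{E}{P_n(x)P_n(x')}}\le K\sqrt E\,\eta^{-j(x,x')/2}.$$
Linear programming duality gives, for every channel $U$,
$$P^*\cdot c_U\ge\Lambda^{(k)}-K\sum_{j(x,x')\le k}\alpha(x,x'),\qquad P^\circ\cdot c_U\ge\Lambda_0(P^\circ)-K\sum_{x,x'}\alpha(x,x').$$
Combine these with weights $1-\eta$ and $\eta$. Since $P_n\cdot c_U\le\Lambda=\Lambda^{(k)}$, we obtain
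$$\eta\,(\Lambda_0(P^\circ)-\Lambda)\le K\sqrt E\,(\eta^{-k/2}+1)+O(1/n).$$
Hence $E\ge c\eta^{k+2}$, and $nE\ge z^2/2$ for a suitable $A$. Now (10) gives $\Delta\le Kn\eta+Kz\sqrt n+O(\log n)$, which is the required upper bound.

### B. Proof of Theorem 4

Write $P=P_n$, and let $\gamma$ be the minimum in (10), less $\log n$. Draw $M=\lfloor n^{-K_1}e^\gamma\rfloor$ codewords independently and uniformly from the type class of $P$, where $K_1$ is a large constant. The rate $R=\frac1n\log M$ tends to $C$.

**1) Decoder.** Form the list of messages $m$ with $n\hat I(\boldsymbol x(m);\boldsymbol y)\ge\gamma$. Say that $m$ *beats* $m'$ if the joint type $T$ of $(\boldsymbol x(m),\boldsymbol x(m'),\boldsymbol y)$ has $\Psi_P(T)<E(P)$. Output a list member that beats all the others, if one exists.

Two messages cannot beat each other. If they did, the average of the two types would be symmetric and, by convexity, would have $\Psi_P<E(P)$.

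Let $w=\sum_y\min_{x,s}W(y|x,s)>0$ and $\kappa=wC/4$. For admissible $\boldsymbol s$, define
$$\mathcal B(\boldsymbol s)=\{m:\hat I(\boldsymbol x(m);\boldsymbol s)\ge R+\kappa\}.$$
The message $m$ is decoded correctly if it is listed, it beats every other member of $\mathcal B(\boldsymbol s)$, and no other message outside $\mathcal B(\boldsymbol s)$ is listed.

**2) The set $\mathcal B(\boldsymbol s)$ is small.** By the method of types, $\mathbb P[|\mathcal B(\boldsymbol s)|>L]\le(n^Ke^{-n\kappa})^{L+1}$. Fix $L$ with $(L+1)\kappa>\log|\mathcal S|$. With high probability, $|\mathcal B(\boldsymbol s)|\le L$ for all $\boldsymbol s$.

**3) The true message is listed and beats $\mathcal B(\boldsymbol s)$.** Let $G(\boldsymbol x;\boldsymbol x',\boldsymbol s)$ be the probability, over the channel noise, that the joint type of $(\boldsymbol x,\boldsymbol x',\boldsymbol s,\boldsymbol Y)$ has $nD_P\ge z^2/2$. Since $M$ is exponentially large, Lemma 2, Hoeffding's inequality and a union bound show that with high probability
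$$\frac1M\sum_mG(\boldsymbol x(m);\boldsymbol x',\boldsymbol s)\le K_\theta e^{-\theta z^2/2}+\frac1n\qquad\text{for all }\boldsymbol x',\boldsymbol s.\tag{11}$$
Suppose that $nD_P(T)<z^2/2$. Then $\boldsymbol x$ beats $\boldsymbol x'$, because $z^2/2\le nE(P)$. Moreover, with $Q=T_S$, (9) gives for large $n$
$$n\hat I(\boldsymbol x;\boldsymbol y)\ge n\,\mathbb E_T\log\frac{W_Q(Y|X)}{PW_Q(Y)}\ge nI(P,Q)-z\sqrt{nV(P,Q)}-Kz^2\ge\gamma,$$
so $\boldsymbol x$ is listed. The first two requirements therefore fail with probability at most $L+1$ times the bound in (11).

**4) No other message is listed.** Let $\boldsymbol Y$ be the output for $\boldsymbol s$ and a fresh random codeword, and put
$$q(\boldsymbol x')=\mathbf 1\{\hat I(\boldsymbol x';\boldsymbol s)<R+\kappa\}\ \mathbb P[n\hat I(\boldsymbol x';\boldsymbol Y)\ge\gamma].$$
Under $P\times T_{X'S}\times W$, we have the Markov chain $X'-S-Y$, and the channel ignores its inputs with probability $w$. When the indicator is one, this gives
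$$I(X';Y)\le(1-w)(R+\kappa)\le R-\kappa.$$
Since $\gamma\ge nR$, listing $\boldsymbol x'$ then requires $D_P(T)\ge c$. Lemma 2 thus gives $q\le e^{-cn}$.

For a random codeword $\boldsymbol X'$, we also have $\mathbb E\,q(\boldsymbol X')\le n^Ke^{-\gamma}\le1/(Mn^2)$ if $K_1$ is large enough. By the Chernoff bound, $\sum_mq(\boldsymbol x(m))\le1/n$ except with doubly exponentially small probability.

Let $Z_m\in[0,1]$ be the probability, given the codebook and that $m$ is sent, of listing some $m'<m$ outside $\mathcal B(\boldsymbol s)$. It depends only on the first $m$ codewords. Its mean given the first $m-1$ is at most $\sum_{m'<m}q(\boldsymbol x(m'))$. By Azuma's inequality, $\frac1M\sum_mZ_m\le2/n$ except with doubly exponentially small probability. Reversing the order handles $m'>m$.

A union bound over $\boldsymbol s$ now gives a code with $p_e\le(L+1)K_\theta e^{-\theta z^2/2}+O(1/n)$. ∎

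### C. Two Attacks

**Lemma 4 (noise).** *For $Q\in\mathcal Q$, every code satisfies*
$$p_e\ge\frac1M\sum_m\mathbb P[N_m\le\log M-K\log n]-\frac1n,$$
*where $N_m$ is a sum as in Lemma 1, with mean $nI(P_m,Q)+O(1)$ and variance $nV(P_m,Q)+O(1)$.*

*Proof.* Let $\boldsymbol S$ be uniform on an admissible type class within $O(1/n)$ of $Q$. The resulting channel is pointwise at most $n^{K'}W_Q^n$ for some constant $K'$. Put
$$N_m=\sum_i\log\frac{W_Q(Y_i|x_i(m))}{P_mW_Q(Y_i)}.$$
Given $m$, the probability that decoding is correct and $N_m\le\tau$ is at most $n^{K'}e^\tau(P_mW_Q)^n(\mathcal D_m)$, where $\mathcal D_m$ is the decoding set. The last factors sum to at most one over the codewords of each type. Take $\tau=\log M-K\log n$ with $K$ large. ∎

Next, fix channels $U_i(s|x')$ and kernels $R_i(s,y|x,x')$, for $i\le n$. Suppose that the $Y$-marginal of each $R_i$ is symmetric in $(x,x')$. Call $(m,m')$ *$r$-confusable* if $m\ne m'$ and the following holds for both orderings of the pair: under $\prod_iR_i(\cdot|x_i(m),x_i(m'))$, with probability at least $\frac34$, the state sequence is admissible and $\sum_i\log\frac{R_i}{U_iW}\le r$.

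**Lemma 5 (forgery).** *If a fraction $\beta$ of all $M^2$ pairs are $r$-confusable, then $p_e\ge\beta e^{-r}/4$.*

*Proof.* The jammer picks $m'$ uniformly and draws $S_i\sim U_i(\cdot|x_i(m'))$ independently. If the result is inadmissible, it sends a zero-cost sequence instead. The resulting average error probability is at most $p_e$.

For a confusable pair, a change of measure bounds the conditional error probability below by $e^{-r}(R[\hat m\ne m]-\frac14)$. Under $R$, the output has the same law for both orderings. The two bounds therefore sum to at least $e^{-r}/2$. ∎

Fix a Kuhn–Tucker triple $(Q,U,\nu)$, and let $\bar\ell=\max\ell$. Call $m$ *protected* if
$$P_m\cdot c_U>\Lambda-\bar\ell/\sqrt n.$$
Take $U_i=U$ and $R_i=UW$. By Chebyshev's inequality, any two distinct unprotected messages are $0$-confusable. If $p_e\le\frac1{100}$ and $M$ is large, at least $3M/4$ messages are therefore protected. By (6) and (7), they satisfy
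$$I(P_m,Q)\le P_m\cdot d_Q\le C+\nu\bar\ell/\sqrt n.\tag{12}$$

### D. Converse Part of Theorem 1

Use a triple attaining $\mathsf V$. By Lemma 3(i), it also satisfies (R1). Fix a small $\eta>0$, and let $z^2=2\log(1/\epsilon)/(1+2\eta)$. Suppose that, for infinitely many $n$, there are codes with $p_e\le\epsilon$ and
$$\log M\ge nC-z\sqrt n\,\big[\sqrt{V_Q}-\eta+\nu(\sigma_U-\eta)\big].\tag{13}$$
We derive a contradiction for all small $\epsilon$. Letting $\eta\to0$ then completes the proof.

**1) Joint types of pairs.** Let $\boldsymbol X$ be the codeword of a uniformly chosen protected message. Draw the states independently from $Q$, replacing each by a zero-cost state with probability $n^{-1/4}$. The sequence is admissible with probability $1-o(1)$, so the error probability is at most $2\epsilon$ for large $n$.

With $q=P^*W_Q$, Fano's inequality and (12) give
$$D(P_{\boldsymbol Y}\|q^n)\le nC+o(n)-I(\boldsymbol X;\boldsymbol Y)\le2\epsilon nC+o(n).$$
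Divergence from a product measure is superadditive over disjoint pairs of coordinates. Hence $D(P_{Y_iY_l}\|q\times q)$ has average at most $4\epsilon C+o(1)$ over $i\ne l$. By Pinsker's inequality and (R1), $\|P_{X_iX_l}-P^*\times P^*\|$ has average at most $K\sqrt\epsilon+o(1)$.

Let $T$ be the joint type of two independent copies of $\boldsymbol X$. Then
$$\mathbb E\,T(a,b)=\frac1n\sum_iP_{X_i}(a)P_{X_i}(b),\qquad\mathbb E\,T(a,b)^2=\frac1{n^2}\sum_{i,l}P_{X_iX_l}(a,a)P_{X_iX_l}(b,b).$$
It follows that $\mathbb E\|T-P^*\times P^*\|^2\le K\sqrt\epsilon+o(1)$.

Fix $\rho>0$ small in terms of $\eta$. For small $\epsilon$, at least 99% of the protected pairs satisfy $\|T-P^*\times P^*\|\le\rho$. In particular, at least 99% of the protected messages satisfy $\|P_m-P^*\|\le\rho$.

Put $t=z/\sqrt n$, and consider the condition
$$P_m\cdot c_U\le\Lambda+(\sigma_U-\eta)t.\tag{14}$$

**2) At least half of the protected messages violate (14).** By (6), (7) and continuity, at least $M/4$ messages then satisfy
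$$I(P_m,Q)\le C-\nu(\sigma_U-\eta)t,\qquad\sqrt{V(P_m,Q)}\ge\sqrt{V_Q}-\eta.$$
Lemmas 1 and 4, together with (13), give $p_e\ge\frac14\mathsf Q(z)-o(1)$.

**3) At least half satisfy (14).** At least $M^2/8$ ordered pairs of distinct messages then have both members satisfying (14) and joint type within $\rho$ of $P^*\times P^*$. With $h,\xi$ from Lemma 3(iii), take
$$U_i=U+th,\qquad R_i=(U+th+tU\xi)W.$$
For large $n$ these are probability kernels, and the $Y$-marginal of $R_i$ is symmetric.

We have $P^*\cdot c_h=-\sigma_U$ and $\mathbb E[\xi\ell(S)]=0$. For each of the above pairs, the total state cost under $R$ therefore has mean at most
$$n\big[\Lambda+(\sigma_U-\eta)t-\sigma_Ut+K\rho t\big]=n\Lambda-(\eta-K\rho)z\sqrt n,$$
and variance at most $Kn$.

The ratio $R_i/(U_iW)$ equals $1+t\xi+O(t^2)$ where $U>0$, and equals one elsewhere. The log-likelihood ratio thus has mean at most $(1+K\rho)z^2/2+o(1)$ and variance at most $Kz^2$.

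Choose $\rho$ with $K\rho\le\eta/2$. For large $z$, Chebyshev's inequality shows that these pairs are $(1+\eta)z^2/2$-confusable. Lemma 5 gives $p_e\ge\frac1{32}e^{-(1+\eta)z^2/2}$.

By the choice of $z$, the bounds in both cases exceed $\epsilon$ when $\epsilon$ is small. ∎

### E. Converse Part of Theorem 2

Use a triple satisfying (R1) and (R2). Put $z^2=\log(1/\epsilon)$ and $\eta=a(z^2/n)^{1/(k+2)}$, where $a$ is chosen below. Suppose that $p_e\le\epsilon$ and $\log M\ge n(C-\eta)$ for infinitely many $n$.

By Lemma 4 and Chebyshev's inequality, at most a fraction $2\epsilon+o(1)$ of the messages have $I(P_m,Q)<C-\eta-K/\sqrt n$. Call the remaining protected messages *good*. There are at least $M/2$ of them. By (6) and (R2), each satisfies
$$\nu(P_m\cdot c_U-\Lambda)+c_0P_m(\mathcal X\setminus\mathcal X^*)+D(P_mW_Q\|P^*W_Q)\le\eta+K/\sqrt n.\tag{15}$$
The first term is at least $-\nu\bar\ell/\sqrt n$. Hence (R1) gives $P_m\to P^*$ uniformly over good messages.

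**1) Order zero.** Lemmas 1 and 4, together with (12), give
$$p_e\ge\tfrac12\mathsf Q\big((az+\nu\bar\ell)/\sqrt{V_Q}\big)-o(1).$$
With $a=\sqrt{V_Q}$, this exceeds $\epsilon$ for small $\epsilon$.

**2) Orders one and two.** Now $\eta\sqrt n\to\infty$. By (15), good messages satisfy
$$P_m\cdot c_U\le\Lambda+K\eta,\qquad P_m(\mathcal X\setminus\mathcal X^*)\le K\eta,$$
with $K$ independent of $a$. By the definition of $k$, some channel $U'$ satisfies (3) whenever $j(x,x')<k$, and has $P^*\cdot c_{U'}=\Lambda-2\kappa$ with $\kappa>0$.

Let $p_i$ be the fraction of good codewords whose $i$th letter is outside $\mathcal X^*$, and let $\mathcal I=\{i:p_i\le K_2\eta\}$. For a large constant $K_2$, Markov's inequality leaves at most $n\kappa/(2\bar\ell)$ positions outside $\mathcal I$. For large $n$, every good codeword then satisfies
$$\sum_{i\in\mathcal I}(c_U-c_{U'})(x_i)\ge n\kappa.$$
Set $U_i=(1-t)U+tU'$ on $\mathcal I$, and $U_i=U$ elsewhere. With $t=K_3\eta$ and $K_3$ large, forging a good codeword has mean cost at most $n(\Lambda-2\eta)$.

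Call position $i$ *exposed* for a pair if $i\in\mathcal I$ and $j(x_i,x_i')\ge k$. Take $R_i=U_iW\,J_U/J_{U_i}$ at exposed positions, and $R_i=U_iW$ elsewhere. The $Y$-marginals are symmetric. Since $W>0$, we have $|J_U/J_{U_i}-1|\le K\eta$.

The mean number of exposed positions for a random good pair is at most $2nK_2\eta$ if $k=1$, and at most $n(K_2\eta)^2$ if $k=2$. At least half of the good pairs therefore have at most $Kn\eta^k$ exposed positions.

For these pairs, passing to $R$ changes the mean cost by at most $Kn\eta^2$. The state sequence is thus admissible with probability $1-o(1)$. The log-likelihood ratio has mean and variance at most
$$r_0=Kn\eta^{k+2}=Ka^{k+2}\log(1/\epsilon).$$
Lemma 5 gives $p_e\ge c\,e^{-r_0-3\sqrt{r_0}}$. If $Ka^{k+2}\le\frac12$, this exceeds $\epsilon$ for small $\epsilon$. ∎

## V. Proof of Theorem 3

Here $W$ is arbitrary. By the minimax theorem, some symmetrizer $U$ has $P\cdot c_U\le\Lambda$ for all $P\in\mathcal P$.

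For codewords $\boldsymbol x,\boldsymbol x'$, generate independent triples $(S_i,Y_i,S_i')$ with
$$(S_i,Y_i)\sim U(s|x_i')W(y|x_i,s),\qquad(S_i',Y_i)\sim U(s|x_i)W(y|x_i',s),$$
and with $S_i,S_i'$ conditionally independent given $Y_i$. This is possible by (3). Define the centered costs
$$A=\sum_i\big(\ell(S_i)-c_U(x_i')\big),\qquad A'=\sum_i\big(\ell(S_i')-c_U(x_i)\big),$$
and let $\pi(\boldsymbol x,\boldsymbol x')=\mathbb P[A\le0,A'\le0]$.

On this event both state sequences are admissible, and the decoder is wrong for at least one of two distinct messages. Forging a uniformly chosen codeword therefore gives
$$p_e\ge\tfrac12\Big(\mathbb E\,\pi(\boldsymbol X,\boldsymbol X')-\tfrac1M\Big),\tag{16}$$
where $\boldsymbol X,\boldsymbol X'$ are independent uniformly chosen codewords. It suffices to prove that $\mathbb E\pi\ge c$. The difficulty is that $A$ and $A'$ may be perfectly anticorrelated for some pairs.

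Let $v(a)$ be the variance of $\ell$ under $U(\cdot|a)$, and let $\mathcal F=\{a:v(a)>0\}$. Call a codeword *heavy* if more than $w_0$ of its letters lie in $\mathcal F$, and *light* otherwise. The constant $w_0$ is chosen in the first case below.

**1) At least half of the codewords are heavy.** For heavy $\boldsymbol x$, put $u_i(\boldsymbol x)=\big(v(x_i)/\sum_lv(x_l)\big)^{1/2}$. If $x_i=x_i'$, then $S_i,S_i'$ are conditionally i.i.d., so their costs have nonnegative covariance. By Cauchy–Schwarz at the other positions, the correlation coefficient of $(A,A')$ is at least $-\tau$, where
$$\tau=\sum_i\mathbf 1\{x_i\ne x_i'\}\,u_i(\boldsymbol x)u_i(\boldsymbol x')\in[0,1].$$
We average over independent heavy codewords, as in Plotkin's bound. With $f_{ia}=\mathbb E[u_i(\boldsymbol X)\mathbf 1\{X_i=a\}]$,
$$\mathbb E\tau=\sum_i\Big[\Big(\sum_af_{ia}\Big)^2-\sum_af_{ia}^2\Big]\le\Big(1-\frac1{|\mathcal X|}\Big)\sum_i(\mathbb Eu_i)^2\le1-\frac1{|\mathcal X|}.$$
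Hence at least a fraction $\frac1{2|\mathcal X|}$ of the heavy pairs have correlation at least $r=-1+\frac1{2|\mathcal X|}$.

A standard Gaussian pair with correlation at least $r$ lies in the open negative quadrant with probability at least $p_0=\frac14+\frac{\arcsin r}{2\pi}>0$. After standardization, $(A,A')$ is a sum of independent centered vectors of norm at most $K/\sqrt{w_0}$.

Along any sequence of such pairs with $w_0\to\infty$ and convergent correlations, Lindeberg's theorem gives $\liminf\pi(\boldsymbol x,\boldsymbol x')\ge p_0$. We may therefore fix $w_0$, independently of $n$ and the code, so that all these pairs have $\pi(\boldsymbol x,\boldsymbol x')\ge p_0/2$. Then $\mathbb E\pi\ge p_0/(16|\mathcal X|)$.

**2) At least half of the codewords are light.** Draw $\boldsymbol\chi$ uniformly from $\mathcal X^n$. With probability at least $|\mathcal X|^{-w_0}$, a given light codeword agrees with $\boldsymbol\chi$ at every position where its own letter lies in $\mathcal F$. Fix a $\boldsymbol\chi$ for which at least this fraction of the light codewords do so. Any two of these agree wherever both have a letter in $\mathcal F$.

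Let $p=\min_aU(\{s:\ell(s)\le c_U(a)\}\,|\,a)>0$. For such a pair, consider the probability that the $i$th summands of $A$ and $A'$ are both nonpositive:

- If neither letter is in $\mathcal F$, it equals one.
- If exactly one is, it is at least $p$.
- If both are, it is at least $p^2$ by Jensen's inequality, since $S_i,S_i'$ are conditionally i.i.d.

Thus $\pi(\boldsymbol x,\boldsymbol x')\ge p^{2w_0}$ for these pairs, and $\mathbb E\pi\ge\frac14(p/|\mathcal X|)^{2w_0}$.

In both cases $\mathbb E\pi\ge c$. By (16), $p_e\le c/4$ forces $M\le2/c$. ∎

## VI. Conclusion

When symmetrizability limits the capacity of an AVC, the constant-composition variance of [4] enters the dispersion twice: once for decoding, and once for rejecting forgeries. If forgeries can be rejected only by using letters that the optimal input avoids, the backoff grows to $n^{2/3}$ or $n^{3/4}$. At the boundary $\Lambda^*=\Lambda$, no positive rate is achievable.

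Theorem 1 determines the dispersion in the sense of (1), but not the coefficient of $\sqrt n$ at each fixed $\epsilon$. We have also not extended Theorems 1 and 2 to channels with zero entries or irregular optimizers, or found the constants in Theorem 2.

## Appendix A: Proof of Lemma 2

Write $b=(x',s)$. Let $n_x,n_b$ be the fixed marginal counts. For each cell $(x,b,y)$, let $N$ be its count and $\bar N=n_xn_bW(y|x,s)/n$ its mean. Since $l!/(\sqrt{l+1}\,(l/e)^l)$ lies between positive constants, a given table has probability
$$\frac{\prod_xn_x!\prod_bn_b!}{n!\prod N!}\prod W^N\le Ke^{-nD_P(T)}\,\frac{\prod_x\sqrt{n_x+1}\,\prod_b\sqrt{n_b+1}}{\sqrt{n+1}\,\prod\sqrt{N+1}},$$
where unlabelled products run over all cells.

Let $x_0,b_0$ be most frequent letters, and fix $y_0$. Call the cells $(x,b_0,y_0)$ and $(x_0,b,y_0)$ *pivots*. Their counts are determined by the other cells and the margins. Their means are at least $cn_x$ and $cn_b$ respectively, so
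$$\frac{\prod_x\sqrt{n_x+1}\,\prod_b\sqrt{n_b+1}}{\sqrt{n+1}}\le K\prod_{\text{pivots}}\sqrt{\bar N+1}.$$
Put $\omega=|\sqrt N-\sqrt{\bar N}|$ in each cell. Then $\sqrt{\bar N+1}\le(1+\omega)\sqrt{N+1}$. Also $nD_P(T)\ge\sum\omega^2$, because divergence dominates squared Hellinger distance.

The function $(1+\omega)e^{-(1-\theta)\omega^2}$ is bounded, so the pivots contribute only a constant:
$$\mathbb E\,e^{\theta nD_P(T)}\le K_\theta\prod_{\text{other cells}}\ \sum_{N\ge0}\frac{e^{-(1-\theta)(\sqrt N-\sqrt{\bar N})^2}}{\sqrt{N+1}}.$$
Grouping terms by $\lfloor\sqrt N\rfloor$ bounds each sum uniformly in $\bar N$. Markov's inequality completes the proof. ∎

## Appendix B: Proof of Lemma 3

**(i)** Let $Q$ be the midpoint of $Q_0,Q_1\in\mathcal Q^*$, and put $\iota=\log(W_Q/P^*W_Q)$. For $l=0,1$, the mean of $\iota$ under $P^*\times Q_l\times W$ is at most $I(P^*,Q_l)=C$. Equality holds only if the posteriors of $X$ given $Y$ agree under $Q_l$ and $Q$. The two means average to $I(P^*,Q)\ge C$, so equality does hold.

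Thus $\iota$ is common to all of $\mathcal Q^*$, and $d_Q$ is affine there. By (2), both $V_Q$ and $\sigma_U^2$ are infima of affine functions. They and their square roots are therefore concave and upper semicontinuous.

**(ii)** Every antisymmetric $\phi$ has $\mathbb E\phi=0$, so $\mathbb E[\ell+F_\phi]=\Lambda$. Hence $\phi\in\Phi^*$ exactly when, for each $x'$, every $s$ in the support of $U(\cdot|x')$ minimizes $\ell(s)+F_\phi(x',s)$. In particular, $\Phi^*$ is a polyhedron.

Let $\Pi$ be the orthogonal projection in $L^2$ onto $\{\xi:\mathbb E[\xi|X,X']=\mathbb E[\xi|X',S]=0\}$. By (2), $\mathcal V(\phi;X,(X',S))\ge\|\Pi\phi\|_2^2$.

For $\phi\in\Phi^*$, the function $\phi^\circ=\phi-\mathbb E[\phi|X,X']$ is antisymmetric by (3). It lies in $\Phi^*$, since $F_{\phi^\circ}-F_\phi$ depends only on $x'$. As $X$ is independent of $(X',S)$, we have $\Pi\phi=\phi^\circ-\mathbb E[\phi^\circ|X',S]$. The interaction variance of $\phi^\circ$ is thus exactly $\|\Pi\phi\|_2^2$.

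Consequently $\sigma_U$ is the least norm in the polyhedron $\Pi\Phi^*$. It is attained by some $\phi_*\in\Phi^*$ with $\mathbb E[\phi_*|X,X']=0$. For this function,
$$\min_s\big[\ell(s)+F_{\phi_*}(x',s)\big]=\mathbb E[\ell+F_{\phi_*}\,|\,X'=x']=c_U(x').$$

**(iii)** If $\sigma_U=0$, take $h=0$ and $\xi=0$. Otherwise take $\xi=-\Pi\phi_*/\sigma_U$, extended by zero where $U=0$.

Consider the linear program of maximizing $-P^*\cdot c_h$. The constraints are the stated symmetry condition, $\sum_sh(s|x')=0$, and $h\ge0$ where $U=0$. Using antisymmetric multipliers $\phi$ for the symmetry condition, the Lagrangian is
$$-\sum_{x',s}P^*(x')h(s|x')\big[\ell(s)+F_\phi(x',s)\big]-\mathbb E[\xi\phi].$$
By the characterization in (ii), its supremum over $h$ is $-\mathbb E[\xi\phi]$ if $\phi\in\Phi^*$, and is infinite otherwise. The dual value is therefore
$$\min_{\phi\in\Phi^*}\frac{\langle\Pi\phi_*,\Pi\phi\rangle}{\sigma_U}=\sigma_U,$$
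because $\Pi\phi_*$ is the point of least norm in a convex set. Strong duality supplies a feasible $h$ with $P^*\cdot c_h=-\sigma_U$. ∎
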